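\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Kh}{{\mathcal K}}
\newcommand{\Mh}{{\mathcal M}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\dimnuc}{\mathrm{dim_{nuc}}\,}
\newcommand{\Tr}{\mathrm{Tr}}

\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\bn}{\par\medskip\noindent\refstepcounter{para}\thepara\ }
\newcommand{\en}{\par\medskip}

\newenvironment{thms}{\noindent\textsc{Theorem:} \itshape}{\par}
\newenvironment{lms}{\noindent\textsc{Lemma:} \itshape}{\par}
\newenvironment{props}{\noindent\textsc{Proposition:} \itshape}{\par}
\newenvironment{dfs}{\noindent\textsc{Definition:} \itshape}{\par}
\newenvironment{nots}{\noindent\textsc{Notation:} }{\par}
\newenvironment{remss}{\noindent\textsc{Remarks:} }{\par}
\newenvironment{nproof}{\smallskip\noindent\textsc{Proof:} }{\mbox{}\hfill
\rule[-.2ex]{.25em}{1.8ex}\par}

\begin{document}

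\title[Corona factorization by counting eigenvalues]{From nuclear dimension\\
to corona factorization\\
by counting eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\setcounter{section}{-1}

\begin{abstract}
We give a short and elementary proof that the stabilization of a $\sigma$-unital $C^{*}$-algebra of finite nuclear dimension has the corona factorization property.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Many structure and classification theorems for nuclear $C^{*}$-algebras need a hypothesis that rules out infinite-dimensional topological behaviour. One such hypothesis is finiteness of the nuclear dimension, the noncommutative covering dimension of Winter and Zacharias \cite{WZ:dimnuc}. Another is the corona factorization property, which asks that full multiplier projections of a stable algebra be equivalent to the unit. It grew out of the work of Elliott and Kucerovsky \cite{EK} and of Kucerovsky and Ng \cite{KN:au} on absorbing extensions.

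Ng and Winter showed in \cite[Theorem~0.1]{NW} that $A \otimes \Kh$ has the corona factorization property whenever $A$ is separable, unital, of finite nuclear dimension, and has no hereditary subalgebra with a nonzero elementary quotient. Robert \cite{Rob}, building on work of Ortega, Perera and R{\o}rdam \cite{OPR}, extended this to the following statement, of which we give a new proof.

\bn
\label{main-intro}
\begin{thms}
If $A$ is a $\sigma$-unital $C^{*}$-algebra of finite nuclear dimension, then $A \otimes \Kh$ has the corona factorization property.
\end{thms}
\en

The earlier proofs pass through other regularity properties. The one in \cite{NW} rests on a bound for Kirchberg's covering number of the central sequence algebra \cite[Proposition~4.3]{WZ:dimnuc} and on the stability criterion of \cite{HR}; see \cite{KR} for a later development of the central sequence method. The shortest proof we know of is Robert's. It begins by making the maps into the finite-dimensional algebras $F_{\lambda}$ asymptotically order zero \cite[Proposition~3.2]{WZ:dimnuc}. It then shows that the Cuntz semigroup of $\prod F_{\lambda}/\bigoplus F_{\lambda}$ is unperforated, and deduces that the Cuntz semigroup of $A$ has $n$-comparison. It concludes by quoting a stability theorem from \cite{OPR} and the description of the corona factorization property by stability of hereditary subalgebras, cf.\ \cite{KN:S}.

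The proof below uses none of these steps. It works with the approximations exactly as the definition provides them, and involves no sequence algebras, Cuntz comparison, traces or stability criteria. Beyond textbook material, we quote only the form $h\pi(\,\cdot\,)$ of an order zero map and the invariance of nuclear dimension under stabilization. In return, the argument is tailored to Theorem~\ref{main-intro}; we do not reprove the comparison and stability results of \cite{Rob} and \cite{OPR}.

The point is to express fullness by a \emph{linear} condition. A full projection produces positive matrices $t$ whose partial trace is $\be_{k} \otimes a$, for a prescribed element $a$. Unlike Cuntz subequivalence, this relation survives every completely positive map. In a finite-dimensional algebra, counting eigenvalues turns it into a factorization $a = z^{*}tz$ with $\|z\|^{2} \le k$, and the Schwarz inequality brings this back to the original algebra. Because of the norm bound, the resulting local factorizations can simply be added up in the multiplier algebra.

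Several ideas are borrowed. Comparing inside the finite-dimensional algebras, with a separate element reserved for each order zero map, is the strategy of \cite[Lemma~6.1]{TW} and \cite{Rob}. Indeed, Proposition~\ref{local} is a norm-controlled relative of Robert's result that, in nuclear dimension $n$, the relations $k[a] \le k[b_{l}]$ for $l=0,\ldots,n$ imply $[a] \le \sum_{l} [b_{l}]$ in the Cuntz semigroup. Our Schwarz estimate is a variant of the approximate multiplicative domain argument of \cite[Lemma~3.6]{KW}, and the eigenvalue count is the one behind Weyl's inequalities. Summing almost orthogonal elements along an approximate unit is a standard device in absorption theorems, cf.\ \cite{Kas} and \cite{EK}.

Section~\ref{preliminaries} sets up conventions, and Section~\ref{cfp} contains a well-known criterion for a multiplier projection to be equivalent to the unit. The local factorizations are constructed in Section~\ref{dimnuc} and assembled in Section~\ref{main-result}.

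\section{Preliminaries}
\label{preliminaries}

\bn
\begin{nots}
For a $C^{*}$-algebra $A$, let $A^{N}$ be the space of columns of length $N$ over $A$, with norm $\|z\| = \|z^{*}z\|^{1/2}$. Linear maps, as well as multiplication by a single element, are applied to matrices entry by entry. A completely positive contractive (c.p.c.) map $\theta$ is then contractive on rectangular matrices $x$, and satisfies the Schwarz inequality $\theta(x)\theta(x)^{*} \le \theta(xx^{*})$.

The \emph{partial trace} of a block matrix $t = (t_{ij})_{i,j=1}^{k} \in M_{k}(M_{k}(A))$ is
\[
\Tr_{k}(t) := t_{11} + \ldots + t_{kk} \in M_{k}(A).
\]
The map $\Tr_{k}$ is positive, and $\Tr_{k}(\theta(t)) = \theta(\Tr_{k}(t))$ for every linear map $\theta$ on $A$.
\end{nots}
\en

\bn
\label{standard}
\begin{remss}
(i) If $B$ is stable, there are isometries $s_{1},s_{2},\ldots \in \Mh(B)$ with orthogonal ranges and $\sum_{i} s_{i}s_{i}^{*} = \be$ strictly. In particular, $bs_{i} \to 0$ for all $b \in B$.

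(ii) If $B$ is $\sigma$-unital, functional calculus on a strictly positive element gives an approximate unit of positive contractions $0 = e_{0} \le e_{1} \le \ldots$ with $e_{m+1}e_{m} = e_{m}$. The elements $c_{m} := (e_{m}-e_{m-1})^{1/2}$ satisfy
\[
\sum_{m=1}^{N} c_{m}^{2} = e_{N}, \qquad e_{m+1}c_{m} = c_{m}, \qquad c_{m}e_{j} = 0 \mbox{ for } m \ge j+2.
\]
A bounded sequence $(X_{N})$ in $\Mh(B)$ converges strictly as soon as $(X_{N}e_{j})_{N}$ and $(e_{j}X_{N})_{N}$ converge in norm for every $j$.
\end{remss}
\en

\section{The corona factorization property}
\label{cfp}

\noindent
Here we state the definition, and use the Eilenberg swindle to reduce it to a norm estimate.

\bn
\begin{dfs}
A $\sigma$-unital stable $C^{*}$-algebra $B$ has the corona factorization property if $p \sim \be$ (Murray--von Neumann equivalence in $\Mh(B)$) for each projection $p \in \Mh(B)$ which is full, i.e., lies in no proper closed ideal of $\Mh(B)$.
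\end{dfs}
\en

\bn
\label{criterion}
\begin{props}
Let $B$ be stable and $p \in \Mh(B)$ a projection. If $\|U^{*}pV - \be\| < 1$ for some $U,V \in \Mh(B)$, then $p \sim \be$.
\end{props}

\begin{nproof}
The element $pV$ is left invertible, so $W := pV(V^{*}pV)^{-1/2}$ is an isometry with $WW^{*} \le p$. Put $q := p - WW^{*}$. With $s_{i}$ as in \ref{standard}(i), the elements $s_{i}' := s_{i+1}q + s_{i}(\be-q)$ are isometries with orthogonal ranges, and their range projections sum strictly to $\be - s_{1}qs_{1}^{*}$. Hence $\sum_{i} s_{i}'s_{i}^{*}$ converges strictly to an isometry $R$ with $RR^{*} = \be - s_{1}qs_{1}^{*}$. Therefore $p = WW^{*} + q \sim RR^{*} + s_{1}qs_{1}^{*} = \be$.
\end{nproof}
\en

\section{Nuclear dimension and partial traces}
\label{dimnuc}

\noindent
This section shows how to recover $a$ from positive matrices with partial trace $\be_{k} \otimes a$, first in finite-dimensional algebras and then in algebras of finite nuclear dimension.

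\bn
\label{def-dimnuc}
The following is \cite[Definition~2.1]{WZ:dimnuc}, written out summand by summand.

\begin{dfs}
A $C^{*}$-algebra $A$ satisfies $\dimnuc A \le n$ if $\mathrm{id}_{A}$ is a point-norm limit of maps
\[
\Phi = \sum_{l=0}^{n} \varphi_{l}\psi_{l},
\]
where the $F_{l}$ are finite-dimensional $C^{*}$-algebras, $\psi_{l}: A \to F_{l}$ and $\varphi_{l}: F_{l} \to A$ are c.p.c., and each $\varphi_{l}$ has order zero, i.e., preserves orthogonality of positive elements.
\end{dfs}
\en

\bn
\label{facts}
\begin{remss}
(i) If $\varphi: F \to A$ is c.p.c.\ of order zero and $F$ is unital, then $\varphi = h\pi(\,\cdot\,)$, where $h = \varphi(\be_{F})$ and $\pi: F \to A^{**}$ is a $*$-homomorphism whose image commutes with $h$; see \cite[Theorem~3.3]{WZ:orderzero}.

(ii) We have $\dimnuc (A \otimes \Kh) = \dimnuc A$; see \cite[Corollary~2.8]{WZ:dimnuc}.
\end{remss}
\en

\bn
\label{count}
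\begin{lms}
Let $F$ be a finite-dimensional $C^{*}$-algebra, and let $a \in F_{+}$ and $t \in M_{k}(M_{k}(F))_{+}$ satisfy $\Tr_{k}(t) = \be_{k} \otimes a$. Then $a = z^{*}tz$ for some $z \in F^{k^{2}}$ with $\|z\|^{2} \le k$.
\end{lms}

\begin{nproof}
Treating each summand separately, we may assume $F = M_{d}$. Let $\lambda_{1} \ge \lambda_{2} \ge \ldots$ and $\mu_{1} \ge \mu_{2} \ge \ldots$ be the eigenvalues of $a$ and of $t$, with orthonormal eigenvectors $\xi_{r} \in \mathbb{C}^{d}$ and $\eta_{r} \in \mathbb{C}^{k^{2}d}$, respectively.

Fix $r \le d$. The matrix $f := (t - \mu_{r}\be)_{+}$ has rank less than $r$, and $t \le \mu_{r}\be + f$. Taking partial traces gives
\[
\be_{k} \otimes a \le k\mu_{r}\be + \Tr_{k}(f).
\]
Being a sum of $k$ compressions of $f$, the matrix $\Tr_{k}(f)$ has rank less than $kr$. It therefore annihilates a unit vector in $\mathbb{C}^{k} \otimes \mathrm{span}\{\xi_{1},\ldots,\xi_{r}\}$. Evaluating the inequality at this vector, we get $\lambda_{r} \le k\mu_{r}$.

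Now define $z: \mathbb{C}^{d} \to \mathbb{C}^{k^{2}d}$ by $z\xi_{r} := (\lambda_{r}/\mu_{r})^{1/2}\eta_{r}$, reading $0/0$ as $0$. Then $z^{*}tz = a$ and $\|z\|^{2} \le k$.
\end{nproof}
\en

\bn
\label{local}
\begin{props}
Suppose $\dimnuc A \le n$. Let $a \in A$ be a positive contraction, and let $t_{0},\ldots,t_{n} \in M_{k}(M_{k}(A))_{+}$ all have partial trace $\be_{k} \otimes a$. Then for every $\varepsilon > 0$ there are $u_{l},v_{l} \in A^{k^{2}}$ of norm at most $\sqrt{k}$ such that
\[
\Big\| \sum_{l=0}^{n} u_{l}^{*}t_{l}v_{l} - a \Big\| \le \varepsilon.
\]
\end{props}

\begin{nproof}
Let $\delta > 0$, and pick a positive contraction $e \in A$ with $\|t_{l} - t_{l}e\| < \delta$ for all $l$. In other words, $\|g_{l}b_{l}\| < \delta$ for the block matrices
\[
g_{l} := \begin{pmatrix} \be_{k^{2}} & -t_{l} \end{pmatrix}
\quad \mbox{and} \quad
b_{l} := \begin{pmatrix} t_{l} \\ \be_{k^{2}} \otimes e \end{pmatrix},
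\]
the first of which has entries in the unitization of $A$. So we can choose $\Phi = \sum_{l} \varphi_{l}\psi_{l}$ as in \ref{def-dimnuc} with
\begin{equation}
\label{choice}
\|\Phi(a) - a\| \le \delta \quad \mbox{and} \quad \|g_{l}\Phi(b_{l}b_{l}^{*})g_{l}^{*}\| \le \delta^{2} \mbox{ for all } l.
\end{equation}

Fix $l$ and drop it from the notation. The matrix $\psi(t)$ is positive with partial trace $\be_{k} \otimes \psi(a)$, so Lemma~\ref{count} provides $z \in F^{k^{2}}$ with
\[
z^{*}\psi(t)z = \psi(a) \quad \mbox{and} \quad \|z\|^{2} \le k.
\]
Write $\varphi = h\pi(\,\cdot\,)$ as in \ref{facts}(i), and set
\[
u := \varphi(z)(h+\delta)^{-1} = \pi(z)h(h+\delta)^{-1}, \qquad v := \varphi(\psi(e)z).
\]
Both columns lie in $A^{k^{2}}$ and have norm at most $\sqrt{k}$. Consider the difference
\[
x := \varphi(\psi(t)z) - tv = g\,\varphi(\psi(b)z).
\]
The Schwarz inequality, used for $\varphi$ and then for $\psi$, gives
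\[
xx^{*} \le g\,\varphi\big(\psi(b)zz^{*}\psi(b)^{*}\big)g^{*} \le k\, g\,\varphi\psi(bb^{*})g^{*} \le k\, g\,\Phi(bb^{*})g^{*}.
\]
By \eqref{choice}, we have $\|x\| \le \sqrt{k}\,\delta$. Thus $u^{*}tv$ is within $k\delta$ of
\[
u^{*}\varphi(\psi(t)z) = h^{2}(h+\delta)^{-1}\pi(z^{*}\psi(t)z) = h^{2}(h+\delta)^{-1}\pi(\psi(a)).
\]
This in turn is within $\delta$ of $h\pi(\psi(a)) = \varphi\psi(a)$, because $\|h - h^{2}(h+\delta)^{-1}\| \le \delta$.

Summing over $l$ and using \eqref{choice}, we find that $\sum_{l} u_{l}^{*}t_{l}v_{l}$ is within $(n+1)(k+1)\delta + \delta$ of $a$. For small $\delta$ this is at most $\varepsilon$.
\end{nproof}
\en

\section{The main result}
\label{main-result}

\noindent
It remains to apply Proposition~\ref{local} along an approximate unit and to add up the results.

\bn
\label{main-thm}
\begin{thms}
If $A$ is a $\sigma$-unital $C^{*}$-algebra with $\dimnuc A \le n < \infty$, then $A \otimes \Kh$ has the corona factorization property.
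\end{thms}

\begin{nproof}
The algebra $B := A \otimes \Kh$ is $\sigma$-unital and stable, and $\dimnuc B \le n$ by \ref{facts}(ii). Take $s_{i}$, $e_{m}$ and $c_{m}$ as in \ref{standard}. Let $p \in \Mh(B)$ be a full projection, so that $\sum_{j=1}^{k} x_{j}^{*}px_{j} = \be$ for some $x_{1},\ldots,x_{k} \in \Mh(B)$.

For $r \in \mathbb{N}$, form the rows
\[
\sigma_{r} := (s_{r+1},\ldots,s_{r+k}) \quad \mbox{and} \quad y_{r} := (px_{1}\sigma_{r},\ldots,px_{k}\sigma_{r})
\]
over $\Mh(B)$, of lengths $k$ and $k^{2}$. Then
\begin{equation}
\label{trace}
\Tr_{k}(y_{r}^{*}y_{r}) = \sum_{j=1}^{k} \sigma_{r}^{*}x_{j}^{*}px_{j}\sigma_{r} = \sigma_{r}^{*}\sigma_{r} = \be_{k} \otimes \be.
\end{equation}
Each $px_{j}\sigma_{r}$ is a contraction, so $\|y_{r}\|^{2} \le k$. By \ref{standard}(i), $by_{r} \to 0$ for every $b \in B$.

Divide the indices $\alpha = 1,2,\ldots$ into consecutive groups of $n+1$, by setting $m(\alpha) := \lceil \alpha/(n+1) \rceil$. Define rows over $B$ by
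\[
w_{\alpha} := y_{r(\alpha)}\,e_{m(\alpha)+1},
\]
where $r(1), r(2), \ldots$ are chosen one after the other, so large that
\begin{equation}
\label{hump}
\|e_{\alpha}w_{\alpha}\| \le 2^{-\alpha} \quad \mbox{and} \quad \sum_{\beta < \alpha} \|w_{\beta}^{*}w_{\alpha}\| \le \frac{2^{-\alpha}}{6k}.
\end{equation}
By \eqref{trace}, the $n+1$ matrices $w_{\alpha}^{*}w_{\alpha}$ with $m(\alpha) = m$ all have partial trace $\be_{k} \otimes e_{m+1}^{2}$. Applying Proposition~\ref{local} to each group, we obtain $u_{\alpha},v_{\alpha} \in B^{k^{2}}$ of norm at most $\sqrt{k}$ with
\begin{equation}
\label{groups}
\Big\| \sum_{m(\alpha) = m} u_{\alpha}^{*}w_{\alpha}^{*}w_{\alpha}v_{\alpha} - e_{m+1}^{2} \Big\| \le \frac{2^{-m}}{3} \quad \mbox{for } m = 1,2,\ldots
\end{equation}
Define elements of $pB$ by
\[
U_{N} := \sum_{m(\alpha) \le N} w_{\alpha}u_{\alpha}c_{m(\alpha)} \quad \mbox{and} \quad V_{N} := \sum_{m(\alpha) \le N} w_{\alpha}v_{\alpha}c_{m(\alpha)}.
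\]

When $U_{N}^{*}U_{N}$, $V_{N}^{*}V_{N}$ or $U_{N}^{*}V_{N}$ is multiplied out, the cross terms have total norm at most $k\sum_{\alpha \neq \beta}\|w_{\beta}^{*}w_{\alpha}\| \le 1/3$, by \eqref{hump}. In the first two products, the diagonal terms are positive with sum at most
\[
k^{2}\sum_{m(\alpha) \le N} c_{m(\alpha)}^{2} = (n+1)k^{2}e_{N},
\]
so $(U_{N})$ and $(V_{N})$ are bounded. In the third, by \eqref{groups}, the sum of the diagonal terms is within $1/3$ of $\sum_{m \le N} c_{m}e_{m+1}^{2}c_{m} = e_{N}$. Hence
\begin{equation}
\label{final}
\|U_{N}^{*}pV_{N} - e_{N}\| = \|U_{N}^{*}V_{N} - e_{N}\| \le 2/3.
\end{equation}

For fixed $j$, the sequence $(U_{N}e_{j})_{N}$ is eventually constant by \ref{standard}(ii). The sequence $(e_{j}U_{N})_{N}$ converges as well, since $\|e_{j}w_{\alpha}\| = \|e_{j}e_{\alpha}w_{\alpha}\| \le 2^{-\alpha}$ for $\alpha > j$. Thus $(U_{N})$ has a strict limit $U \in \Mh(B)$, and for the same reason $(V_{N})$ has a strict limit $V$. Multiplication is strictly continuous on bounded sets and closed balls are strictly closed, so \eqref{final} yields $\|U^{*}pV - \be\| \le 2/3$. By Proposition~\ref{criterion}, $p \sim \be$.
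\end{nproof}
\en

\end{document}
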